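\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}

\title[Orbifold Fano hosts without Cayley's trick]{Weighted complete intersections and \\ orbifold Fano hosts without Cayley's trick}
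\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In \cite{KL}, Kiem and Lee showed that the stack associated to a quasi-smooth weighted complete intersection has an orbifold Fano host. Their argument rests on Cayley's trick and on an equivariant form of a theorem of Orlov.

We give a short self-contained proof which uses neither. The host is obtained by adding powers of new variables to the given equations, and the embedding of derived categories is the pushforward from the locus where these variables vanish. In particular, the host can be taken to be a weighted complete intersection of the same codimension.
\end{abstract}
\maketitle

\section{Introduction}

The derived category of a Fano variety often contains the derived category of a variety which is far from being Fano. Bondal asked whether every smooth projective variety occurs in this way (cf. \cite{BBF}).

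\begin{ques}\label{q1.1} \emph{(Fano visitor problem)}\\
Given a smooth projective variety $Y$, can one find a smooth Fano variety $X$ and a fully faithful exact functor $D^b(Y)\to D^b(X)$?
\end{ques}

Such an $X$ is called a \emph{Fano host} of $Y$. Hosts were found for hyperelliptic curves by Bondal and Orlov \cite{BO}, for plane curves by Bernardara, Bolognesi and Faenzi \cite{BBF}, and for all smooth complete intersections by Kiem, Kim, Lee and Lee \cite{KKLL}. See \cite{Tufo} for more recent examples.

Kiem and Lee allowed the host to be a Fano orbifold (Definition \ref{d2.1}) and obtained the following.

\begin{theo}\cite[Theorems 1.8 and 3.4]{KL}\label{t1.2}
Let $Y$ be a quasi-smooth weighted complete intersection in a weighted projective space. Then the associated smooth Deligne-Mumford stack $\cY$, whose coarse moduli space is $Y$, has an orbifold Fano host.
\end{theo}

Their proof follows \cite{KKLL}. They enlarge the ambient space and use Cayley's trick to pass to a hypersurface in a projective bundle. The embedding of derived categories is supplied by the equivariant version of Orlov's theorem on such hypersurfaces \cite[Proposition 2.2 and Remark 2.9]{Orlov}, and the Fano condition is checked on an auxiliary finite cover.

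In this paper we prove a more precise statement by a direct argument.

\begin{theo}\label{t1.3} (Theorem \ref{t3.3})
Let $Y$ be a quasi-smooth weighted complete intersection of codimension $c$. Then $\cY$ has an orbifold Fano host which is itself the stack of a quasi-smooth weighted complete intersection of codimension $c$.
\end{theo}

The idea is as follows. Multiply all weights and degrees by an integer $N$, and extend the equations of $Y$ to new variables $t_1,\dots,t_m$ of weights $b_1,\dots,b_m$ dividing $N$. The extension is Fano if $\sum b_k$ is large compared with $N$. The group $\mu_N$ fixes the locus $t=0$ pointwise, and the Koszul complex shows that pushing forward from this locus embeds $D^b(\cY)$ if no nonempty subsum of the $b_k$ is divisible by $N$. Both conditions hold when $N$ is a product of enough distinct odd primes $p$ and each weight $N/p$ is used $p-1$ times.

The ingredients have precedents. Enlarging the ambient space to make the anticanonical class positive goes back to \cite{KKLL}. The argument with characters of a stabilizer is the one used for root stacks and cyclic covers by Ishii and Ueda \cite[Theorem 1.6]{IU} and Kuznetsov and Perry \cite[Theorem 4.1]{KP}. Closest to ours is the version of Krug, Ploog and Sosna \cite[Proposition 3.15]{KPS}, where a cyclic group acts on the normal bundle of its fixed locus by a single character. Our list of weights is a standard example of a zero-sum free sequence (cf. \cite[Chapter 5]{GH}). What is new, to our knowledge, is that these combine to produce a Fano host. None of the results just quoted is used in the proof.

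\medskip

\noindent\textbf{Notation}. We work over $\CC$. We write $\coh(\cX)$ for the category of coherent sheaves on a stack $\cX$ and $D^b(\cX)$ for its bounded derived category. The group of $N$-th roots of unity is $\mu_N\subset\CC^*$.

\section{Preliminaries}\label{s2}

In this section we fix the definitions and list the standard facts that we need.

\subsection{Fano orbifolds}

A \emph{Fano variety} is a normal projective variety $X$ such that $-K_X$ is an ample $\QQ$-Cartier divisor.

\begin{defi}\cite{KL}\label{d2.1}
A smooth Deligne-Mumford stack $\cX$ is a \emph{Fano orbifold} if its stabilizers are trivial outside a closed subset of codimension at least $2$ and its coarse moduli space is a Fano variety. It is an \emph{orbifold Fano host} of a stack $\cY$ if there is a fully faithful exact functor $D^b(\cY)\to D^b(\cX)$.
\end{defi}

\subsection{Weighted projective spaces}\label{s2.2}

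Grade $\CC[z_0,\dots,z_n]$ by $\deg z_i=a_i>0$, and let $f_1,\dots,f_c$ be a regular sequence of homogeneous polynomials of degrees $d_1,\dots,d_c>0$, with $c\le n$. Put $R=\CC[z]/(f_1,\dots,f_c)$ and
$$Y=\Proj R\subset\PP(a_0,\dots,a_n),\qquad C_Y=\Spec R,\qquad C_Y^*=C_Y-\{0\}.$$
The weighted complete intersection $Y$ is \emph{quasi-smooth} if $C_Y^*$ is smooth, that is, if $(\partial f_j/\partial z_i)$ has rank $c$ at every point of $C_Y^*$ (cf. \cite{Dolgachev}). We make no well-formedness assumption.

For such $Y$, the quotient $\cY=[C_Y^*/\CC^*]$ is a smooth Deligne-Mumford stack with coarse moduli space $Y$. The map $\cY\to Y$ is an isomorphism over the open set where the stabilizers are trivial. Coherent sheaves on $\cY$ are $\CC^*$-equivariant coherent sheaves on $C_Y^*$, and the characters of $\CC^*$ give line bundles $\cO_{\cY}(l)$. If $M>0$ is divisible by all the weights, then $\cO_{\cY}(M)$ is the pullback of the ample line bundle $\cO_Y(M)$. The Euler sequence and adjunction give
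\begin{equation}\label{e2.1}
\omega_{\cY}\cong\cO_{\cY}(\delta),\qquad \delta=\sum_j d_j-\sum_i a_i .
\end{equation}

\section{Adding variables to weighted complete intersections}\label{s3}

In this section $Y$ is quasi-smooth and the notation is that of \S\ref{s2.2}.

\subsection{The construction}\label{s3.1}

There are infinitely many primes, so we can choose a nonempty finite set $S$ of odd primes with
\begin{equation}\label{e3.1}
\sum_{p\in S}\frac{p-1}{p}>\delta .
\end{equation}
Let $N$ be their product. Let $p_1,\dots,p_m$ be a list in which each $p\in S$ occurs exactly $p-1$ times, and put $b_k=N/p_k$. For $I\subset\{1,\dots,m\}$, write $b_I=\sum_{k\in I}b_k$.

\begin{lemm}\label{l3.1}
(1) $b_1+\dots+b_m>N\delta$.\\
(2) If $I\ne\emptyset$, then $N$ does not divide $b_I$.\\
(3) For every prime $\ell$, at least two of $b_1,\dots,b_m$ are not divisible by $\ell$.
\end{lemm}
\begin{proof}
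(1) is \eqref{e3.1} multiplied by $N$. For (2), choose a prime $p$ occurring among the $p_k$ with $k\in I$, say $e$ times. Then $1\le e\le p-1$, so $b_I\equiv eN/p\not\equiv0 \pmod p$. For (3), take the $\ell-1\ge2$ terms equal to $N/\ell$ if $\ell\in S$, and any two terms otherwise.
\end{proof}

Grade $\CC[z_0,\dots,z_n,t_1,\dots,t_m]$ by $\deg z_i=Na_i$ and $\deg t_k=b_k$. For $\lambda=(\lambda_{jk})\in\CC^{cm}$, the polynomials
\begin{equation}\label{e3.2}
F_j=f_j(z)+\sum_{k=1}^m\lambda_{jk}\,t_k^{\,p_kd_j}\qquad(1\le j\le c)
\end{equation}
are homogeneous of degrees $Nd_j$. The $c+m$ homogeneous elements
\begin{equation}\label{e3.3}
F_1,\dots,F_c,\ t_1,\dots,t_m
\end{equation}
cut out $C_Y\times\{0\}$, which has codimension $c+m$. Hence they form a regular sequence in any order. In particular $F_1,\dots,F_c$ define a weighted complete intersection
$$X\subset\PP(Na_0,\dots,Na_n,b_1,\dots,b_m)$$
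of codimension $c$ and dimension $\dim Y+m$.

\begin{lemm}\label{l3.2}
For general $\lambda$, $X$ is quasi-smooth.
\end{lemm}
\begin{proof}
This is the usual proof of Bertini's theorem. Regard $\lambda$ as a variable and let $W\subset(\CC^{n+1+m}-\{0\})\times\CC^{cm}$ be the zero scheme of $F_1,\dots,F_c$. At a point of $W$ with $t=0$ we have $z\in C_Y^*$, so $(\partial F_j/\partial z_i)$ has rank $c$. At a point with $t_k\ne0$, the matrix $(\partial F_j/\partial\lambda_{j'k})_{j,j'}$ is diagonal and invertible. So $W$ is smooth. By generic smoothness \cite[Corollary III.10.7]{Hartshorne}, so is the general fiber of $W\to\CC^{cm}$, and this fiber is $C_X^*$.
\end{proof}

We fix such a $\lambda$ and put $\cX=[C_X^*/\CC^*]$.

\subsection{The main theorem}\label{s3.2}

\begin{theo}\label{t3.3}
The stack $\cX$ is an orbifold Fano host of $\cY$.
\end{theo}
\begin{proof}
Let $i:\cZ\to\cX$ be the closed substack $t_1=\dots=t_m=0$. It is the quotient of $C_Y^*$ by $\CC^*$, where now $s\in\CC^*$ acts as $s^N$ did originally. Since $\mu_N$ acts trivially on $C_Y^*$, every coherent sheaf on $\cZ$ is the direct sum of its $\mu_N$-eigensheaves, and morphisms respect this splitting. Thus
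\begin{equation}\label{e3.4}
\coh(\cZ)=\bigoplus_{w\in\ZZ/N}\cA_w,\qquad D^b(\cZ)=\bigoplus_{w\in\ZZ/N}D^b(\cA_w),
\end{equation}
with no nonzero morphisms between different summands. We index them so that $\cA_0(l)=\cA_l$. The objects of $\cA_0$ are the sheaves equivariant for $\CC^*/\mu_N$, and this group acts on $C_Y^*$ with the original weights. Hence $\cA_0=\coh(\cY)$.

We claim that $i_*$ is fully faithful on $D^b(\cA_0)=D^b(\cY)$. By adjunction, we must show that for $E,E'\in D^b(\cA_0)$ the map
\begin{equation}\label{e3.5}
\Hom(E,E')\longrightarrow\Hom(Li^*i_*E,E')=\Hom(i_*E,i_*E')
\end{equation}
induced by the counit $\varepsilon:Li^*i_*E\to E$ is bijective. By truncation and the five lemma, we may assume that $E$ is a sheaf.

As \eqref{e3.3} is a regular sequence, $i_*\cO_{\cZ}$ is resolved by the Koszul complex of $t_1,\dots,t_m$, whose term in degree $-q$ is $\bigoplus_{|I|=q}\cO_{\cX}(-b_I)$. Tensoring this complex with $i_*E$ computes $i_*Li^*i_*E$. The resulting differentials are zero, because every $t_k$ annihilates $i_*E$. Therefore
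$$\cH^{-q}(Li^*i_*E)\cong\bigoplus_{|I|=q}E(-b_I).$$
On $\cH^0$ the counit is the isomorphism $i^*i_*E\to E$. For $q>0$, the right hand side has no component in $\cA_0$, by Lemma \ref{l3.1}(2). So the cone of $\varepsilon$ lies in $\bigoplus_{w\ne0}D^b(\cA_w)$ and has no nonzero morphism to any shift of $E'$. Hence \eqref{e3.5} is bijective.

This proves the claim, and the next lemma completes the proof.
\end{proof}

\begin{lemm}\label{l3.4}
The stack $\cX$ is a Fano orbifold.
\end{lemm}
\begin{proof}
The cone $C_X$ is a complete intersection of dimension at least $3$ which is smooth away from the vertex, so it is normal by Serre's criterion. Being a cone it is connected, hence irreducible. Thus $X$ is a normal projective variety.

A point of $C_X^*$ with nontrivial stabilizer is fixed by $\mu_\ell$ for some prime $\ell$. By Lemma \ref{l3.1}(3), at least two of the $t_k$ vanish at it. Since \eqref{e3.3} is regular in any order, each locus $t_k=t_{k'}=0$ with $k\neq k'$ has codimension $2$ in $C_X$. So the stabilizers are trivial, and $\cX\to X$ is an isomorphism, outside a closed subset of codimension at least $2$.

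Applying \eqref{e2.1} to $X$ and using Lemma \ref{l3.1}(1), we get
$$\omega_{\cX}^{-1}\cong\cO_{\cX}(r),\qquad r=b_1+\dots+b_m-N\delta>0 .$$
Let $M>0$ be divisible by all the weights. The reflexive sheaf $\cO_X(-MK_X)$ and the ample line bundle $\cO_X(Mr)$ are isomorphic outside a closed subset of codimension at least $2$ in the normal variety $X$. Hence they are isomorphic, and $X$ is Fano.
\end{proof}

This proves Theorems \ref{t1.2} and \ref{t1.3}. Taking $S=\{3\}$ gives the following.

\begin{coro}\label{c3.5}
If $\delta\le0$, then $\cY$ has an orbifold Fano host of dimension $\dim Y+2$.
\end{coro}

This covers every quasi-smooth weighted complete intersection with $\omega_{\cY}\cong\cO_{\cY}(0)$. In \cite[\S4.2]{KL}, the same dimension is obtained for general Calabi-Yau weighted complete intersections and is shown to be the least possible for them.

\section{Discussions}

\subsection{Hypersurfaces}

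When $c=1$ we may take all $\lambda_{1k}=1$. Indeed, the partial derivatives of $f+\sum t_k^{p_kd}$ with respect to the $t_k$ vanish simultaneously only for $t=0$, so $X$ is quasi-smooth.

\begin{exam}
A smooth quintic threefold $f=0$ has the orbifold Fano host
$$\{f+t_1^{15}+t_2^{15}=0\}\subset\PP(3,3,3,3,3,1,1).$$
For a smooth quintic surface $g=0$ we have $\delta=1$, and $S=\{3,5\}$ gives the host
$$\{g+t_1^{15}+t_2^{15}+t_3^{25}+t_4^{25}+t_5^{25}+t_6^{25}=0\}\subset\PP(15,15,15,15,5,5,3,3,3,3).$$
Here the new weights add up to $22>15$, although none of their nonempty subsums is divisible by $15$.
\end{exam}

\subsection{Comparison with Cayley's trick}

Our host always has nontrivial stabilizers along $\cZ$. So the method proves Theorem \ref{t1.2} in full, but it does not recover the theorem of \cite{KKLL} that a smooth complete intersection in an ordinary projective space has a \emph{smooth} Fano host. For large $\delta$, the dimension $\dim Y+\sum_{p\in S}(p-1)$ of our host also grows faster than that of the hosts given by Cayley's trick.

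On the other hand, the proof of full faithfulness used the equations \eqref{e3.2} only through the action of $\mu_N$ on the normal bundle of $\cZ$. This suggests the following question.

\begin{ques}
For which smooth projective varieties $Y$ is there a Fano orbifold containing a $\mu_N$-gerbe over $Y$ as a closed substack, in such a way that no positive exterior power of the normal bundle has nonzero $\mu_N$-invariants?
\end{ques}

\end{document}
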